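\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NU}{N_{U,H}}
\newcommand{\ZU}{Z_{U,H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The error term for the $\mathbf E_6$ cubic surface]
{On the error term in Manin's conjecture for the $\mathbf E_6$ cubic surface}
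\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the complement of the line in the cubic surface
$x_1x_2^2+x_2x_0^2+x_3^3=0$. We show that $U$ has
$BP(\log B)+O_\ve(B^{9/10+\ve})$ rational points of height at most $B$, and
that its height zeta function continues meromorphically to $\Re s>4/5$ and no
further. The error term is $\Omega(B^{33/38})$. On the Riemann hypothesis we
obtain an asymptotic formula for its mean square, so that $33/38$ is then the
true exponent on average.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\mathbb P^3$ be the cubic surface
\[
x_1x_2^2+x_2x_0^2+x_3^3=0.
\]
It has one singular point, of type $\mathbf E_6$, and one line, $x_2=x_3=0$.
Write $U$ for the complement of the line, and $H(x)=\max_i|x_i|$ for the height
of a point with coprime integer coordinates. We are concerned with
\[
\NU(B)=\#\{x\in U(\Q):H(x)\le B\},\qquad \ZU(s)=\sum_{x\in U(\Q)}H(x)^{-s}.
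\]

Manin's conjecture \cite{FMT} predicts that $\NU(B)\sim c_{S,H}B(\log B)^6$.
This was proved by Derenthal \cite{Der}, and independently in the thesis of
Joyce. La Bret\`eche, Browning and Derenthal \cite{BBD} found a polynomial $P$
of degree $6$, with Peyre's constant as leading coefficient, such that
\[
\Delta(B):=\NU(B)-BP(\log B)\ll_\ve B^{10/11+\ve}.
\]
They also continued $\ZU(s)$ to $\Re s>9/10$. Baier and Browning \cite{BB}
later gave a method which recovers the conjecture with a weaker error term, and
Derenthal and Frei \cite{DF} treated imaginary quadratic fields. As far as we
know, neither exponent in \cite{BBD} has been improved. Our first result is the
following.

\begin{thm}\label{t1}
Let $\ve>0$. Then for $B\ge1$ we have
\[
\NU(B)=BP(\log B)+O_\ve(B^{9/10+\ve}).
\]
\end{thm}

The exponent $10/11$ comes from the factors $\zeta(5s-4)\zeta(6s-5)$ in the main
part of $\ZU(s)$. For $\sigma<9/10$ their functional equations produce a factor
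$|t|^{10-11\sigma}$, where $s=\sigma+it$. Taking absolute values in Perron's
formula therefore leads to $10/11$ even on the Lindel\"of hypothesis, and we
shall have to use the oscillation of the integrand.

For the height zeta function we can find the exact domain of meromorphy. Put
\begin{equation}\label{W}
\begin{split}
W(Y,X):={}&1+X+YX^2+(Y^2-Y)X^3+2(Y^3-Y^2)X^4\\
&+(Y^4-Y^3)X^5-Y^4X^6-Y^5X^7-Y^5X^8,
\end{split}
\end{equation}
and for $\Re s>1$ define
\begin{align}
Z_\infty(s)&:=\iint_{\R^2}\max\{1,|x|,|y|,|y^2-x^3|\}^{-s}\dd x\dd y,\notag\\
Z_0(s)&:=Z_\infty(s)\,\frac{\zeta(3s-2)\zeta(6s-5)}{\zeta(s)}\prod_pW(p,p^{-s}).
\label{Z0}
\end{align}

\begin{thm}\label{t2}
The function $(s-1)(\ZU(s)-Z_0(s))$ extends holomorphically to $\Re s>3/4$.
The function $\ZU(s)$ extends meromorphically to $\Re s>4/5$, and the line
$\Re s=4/5$ is its natural boundary.
\end{thm}

The closest earlier result is that of la Bret\`eche and Swinnerton-Dyer
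\cite{BS}, on the natural boundary for the toric cubic surface
$x_0^3=x_1x_2x_3$. Our last theorem concerns the true size of $\Delta(B)$.

\begin{thm}\label{t3}
We have
\[
\limsup_{X\to\infty}X^{-52/19}\int_1^X\Delta(B)^2\dd B>0,
\]
and in particular $\Delta(B)=\Omega(B^{33/38})$. If the Riemann hypothesis
holds, then there is a constant $C>0$ such that
\[
\int_1^X\Delta(B)^2\dd B\sim CX^{52/19}\qquad(X\to\infty).
\]
\end{thm}

A zero-free half-plane \cite{OAI} and a proof of the Riemann hypothesis
\cite{Alp} have recently been announced. We have not checked these works and
make no use of them. Only the last assertion of Theorem \ref{t3} is conditional.
It is natural to expect that $\Delta(B)\ll_\ve B^{33/38+\ve}$ for every $B$, but
we have not been able to prove this, even on the Riemann hypothesis.

In \cite{BBD} the count is reduced to a divisor problem with an error
$O_\ve(B^{43/48+\ve})$, which is too large for Theorems \ref{t2} and \ref{t3}.
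We make the reduction in a different way, without the universal torsor, and
reach the exponent $5/6$. As in the work of Chambert-Loir and Tschinkel
\cite{CLT}, Poisson summation is used to compare $\NU(B)$ with an adelic volume,
although $S$ is not an equivariant compactification of $\mathbb G_a^2$. The
cubic exponential sums that arise are turned into quadratic Gauss sums by adding
a third variable, which approximates the parameter on the curve $y^2=x^3$ at all
places at once. This substitution resembles the one used by Elkies \cite{Elk}
to find small values of $|x^3-y^2|$. Baier and Browning \cite{BB} exploit the
same cancellation through reciprocity and a second Poisson summation.

In \S\ref{local} we study the local heights. Estimates for exponential sums are
collected in \S\ref{exp}, and applied to the divisor problem in \S\ref{div}.
They rest on theorems of Robert and Sargos \cite{RS} and of Guth and Maynard
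\cite{GM}. The archimedean weight is analysed in \S\ref{real}, and Theorem
\ref{t1} is proved in \S\S\ref{sums}--\ref{end}. Theorems \ref{t2} and \ref{t3}
are proved in \S\ref{nb} and \S\ref{ms}.

We write $e(z)=e^{2\pi iz}$. Implied constants may depend on $\ve$, whose value
may change from line to line. We write $\rad(n)$ for the product of the primes
dividing $n$, and note that $\sum_n n^{-\ve}/\rad(n)$ converges.

\section{Local heights and the main term}\label{local}

We identify $U(\Q)$ with $\Q^2$ by $x=-x_3/x_2$ and $y=x_0/x_2$. Then
$H=\prod_vH_v$, where
\[
H_v(x,y)=\max\{1,|x|_v,|y|_v,|y^2-x^3|_v\}.
\]
This defines $H$ on $\A^2$, where $\A$ is the ring of ad\`eles. We use Lebesgue
measure on $\R$ and give $\Z_p$ measure $1$. Let $\psi_p$ be the characters of
$\Q_p/\Z_p$ such that $\prod_p\psi_p(z)=e(z)$ for $z\in\Q$.

For $k\ge0$ let $\Omega_{p,k}=\{(x,y)\in\Q_p^2:H_p(x,y)\le p^k\}$. If a point of
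this set has $|x|_p^3>p^k$, then $|y|_p^2=|x|_p^3$. Hence $\Omega_{p,k}$ is the
disjoint union of the box $p^{-\fl{k/3}}\Z_p\times p^{-\fl{k/2}}\Z_p$ and the
sets
\[
C_{k,m}=\{|x|_p=p^{2m},\ |y^2-x^3|_p\le p^k\}\qquad(m\in\Z,\ k/6<m\le k/3).
\]
We call these sets the \emph{cells of level $k$}.

\begin{lem}\label{cells}
Each cell of level $k$ is of one of the following kinds.
\begin{itemize}
\item[(i)] A \emph{flat} cell $A_p\times(y_p+q_p^{-1}\Z_p)$. Here
$q_p=p^{\fl{k/2}}$, and $A_p\subset q_p^{-1}\Z_p$ is a union of at most
$p^{\fl{k/3}}$ cosets of $\Z_p$.
\item[(ii)] A \emph{curved} cell
$\{(t^2,t^3+z):|t|_p=p^m,\ z\in q_p^{-1}\Z_p\}$. Here $q_p=p^{k-3m}/|2|_p$, and
the parametrisation is injective.
\end{itemize}
The measure of the fibre of $\Omega_{p,k}$ above $x$ is invariant under
translation of $x$ by $2\Z_p+4p^{-\fl{k/3}}\Z_p$. Moreover
\begin{equation}\label{vol}
\vol\Omega_{p,k}=p^{\fl{k/3}+\fl{k/2}}+p^{k-1-\fl{k/6}}-p^{k-1-\fl{k/3}}
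\le2p^{\fl{5k/6}}.
\end{equation}
\end{lem}

\begin{proof}
The box is flat. On $C_{k,m}$ we have $y^2/x^3\in1+p^{6m-k}\Z_p$. If $p$ is odd
or $k\le6m-3$, it follows that $x=t^2$ is a square, and the fibre consists of
the two disjoint discs $|y\mp t^3|_p\le p^k/|2t^3|_p$. So the cell is curved. If
$p=2$ and $k\in\{6m-2,6m-1\}$, then
\[
C_{k,m}=(2^{-2m}+2^{4m-k}\Z_2)\times(2^{-3m}+2^{1-3m}\Z_2),
\]
which is flat. The set of squares of absolute value $p^{2m}$ is invariant under
translation by $4p^{1-2m}\Z_p$, and $2m-1\ge\max\{1,\fl{k/3}\}$. This gives the
invariance. In all cases $\vol C_{k,m}=p^{k-m}(1-1/p)$, whence \eqref{vol}.
\end{proof}

On summing \eqref{vol} over each class of $k$ modulo $6$, we find that
\[
\iint_{\Q_p^2}H_p^{-s}=(1-p^{-s})\sum_{k\ge0}\frac{\vol\Omega_{p,k}}{p^{ks}}
=\frac{(1-p^{-s})W(p,p^{-s})}{(1-p^{2-3s})(1-p^{5-6s})}.
\]
At $s=1$ this is $1+7/p+1/p^2$, in agreement with the local density in
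\cite{BBD}. Thus $Z_0(s)=\iint_{\A^2}H^{-s}$ for $\sigma>1$. Put
\[
(\la_1,\dots,\la_7):=(2,3,3,4,4,5,6),\qquad
\LL(s):=\prod_{i=1}^7\zeta(\la_i(s-1)+1).
\]

\begin{lem}\label{factor}
We have $Z_0=Z_\infty\LL K$, where $K$ is a Dirichlet series which converges
absolutely for $\sigma>9/10$. More precisely,
\begin{equation}\label{K}
K(s)=K_0(s)\prod_{b=2}^{10}\zeta(b(s-1)+2)^{c_b},
\end{equation}
where $c_b\in\Z$, $(c_8,c_9,c_{10})=(-4,-2,-1)$, and $K_0$ is an Euler product
which converges absolutely for $\sigma>13/15$. The integral $Z_\infty(s)$
converges for $\sigma>5/6$ and continues meromorphically to $\sigma>2/3$. It
tends to a positive constant as $|t|\to\infty$, uniformly for
$13/15\le\sigma\le2$.
\end{lem}

\begin{proof}
Each monomial $Y^aX^b$ in $(1-X)W$ has $5a\le4b$. For $\sigma\le1$ any such
monomial satisfies $|p^{a-bs}|\le p^{-(b-a)(5\sigma-4)}$. The terms with $b-a=1$
are $YX^2+Y^2X^3+2Y^3X^4+Y^4X^5$. The local factor of $K$ is the value at
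$(p,p^{-s})$ of
\[
(1-X)(1-YX^2)(1-Y^2X^3)(1-Y^3X^4)^2(1-Y^4X^5)W(Y,X),
\]
in which these terms cancel. Let $c_b$ be the coefficient of $Y^{b-2}X^b$ in
this polynomial. Then only monomials with $b-a\ge3$ remain in the local factor
of $K_0$, apart from $1$. The claims about $K$ follow.

Let $v(R)=\vol\{H_\infty\le R\}$. For $R\ge2$ the condition $|x|\le R$ is
redundant, and rescaling gives
\[
v(R)=R^{5/6}\vol\{|y^2-x^3|\le1,\ |y|\le R^{1/2}\}=c_\infty R^{5/6}+O(R^{2/3}),
\]
since the width of the last set at height $y$ is $O((1+|y|)^{-4/3})$. This gives
the convergence and continuation of
$Z_\infty(s)=s\int_1^\infty v(R)R^{-s-1}\dd R$. Finally $v$ is absolutely
continuous on $[1,\infty)$, so that
$Z_\infty(s)=v(1)+\int_1^\infty v'(R)R^{-s}\dd R$. This tends to $v(1)>0$ by the
Riemann--Lebesgue lemma.
\end{proof}

\section{Exponential sums}\label{exp}

In this section $T$ is large. Real numbers are \emph{well spaced} if they differ
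pairwise by at least $1$, and $A\lessapprox A'$ means that $A\le T^{o(1)}A'$.

\subsection{Monomial phases}

We use two spacing results. Fix $\al\ne0,1$. Robert and Sargos
\cite[Theorem 2]{RS} show that
\begin{equation}\label{RS}
\#\{M<m_i\le2M:|m_1^\al+m_2^\al-m_3^\al-m_4^\al|\le\delta M^\al\}
\ll M^\ve(M^2+\delta M^4).
\end{equation}
By Fouvry and Iwaniec \cite[Lemma 1]{FI}, the number of $m,m'\in[M,2M)$ and
$n,n'\in[N,2N)$ with $|m/m'-(n/n')^\al|<\delta$ is
\begin{equation}\label{FI}
\ll MN\log(2MN)+\delta M^2N^2.
\end{equation}

\begin{lem}\label{fourth}
Let $1\le N\ll T$ and put
\[
\mathcal S_N(\xi):=\max_J\Big|\sum_{n\in J}e\big(\xi(n/N)^{-5/6}\big)\Big|,
\]
where $J$ runs over the subintervals of $[N/2,2N]$. For any well-spaced set of
points $\xi\asymp T$ we have $\sum_\xi\mathcal S_N(\xi)^4\ll T^{1+\ve}N^2$.
\end{lem}

\begin{proof}
Let $f(\xi)=\sum_{m\asymp M}a_me(\xi(m/M)^\al)$, with $|a_m|\le1$ and
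$M\le T^{1/2}$. Gallagher's inequality bounds $\sum_\xi|f(\xi)|^4$ by the
integral of $|f^2|^2+|(f^2)'|^2$ over an interval of length $O(T)$. By
\eqref{RS} with $\delta=1/T$, this is $O(T^{1+\ve}M^2)$. As the $a_m$ are
arbitrary, a maximum over intervals of summation can be inserted by completion,
at the cost of a factor $(\log T)^4$. This settles the case $N\le T^{1/2}$.

If $N>T^{1/2}$, put $M=T/N$. Van der Corput's $B$-process \cite[Lemma 3.6]{GK}
and partial summation give
\[
\mathcal S_N(\xi)\ll\frac N{T^{1/2}}\max_{J}
\Big|\sum_{m\in J}e\big(\xi'(m/M)^{5/11}\big)\Big|+N^{1/2}\log T.
\]
Here $J$ runs over intervals of integers $m\asymp M$, and $\xi'$ is a constant
multiple of $\xi^{6/11}T^{5/11}$. The points $\xi'$ form $O(1)$ well-spaced
sets. Since $N^4T^{-2}M^2=N^2$, the lemma follows from the first paragraph.
\end{proof}

\subsection{Large values}

For a fixed smooth function $\omega$ with compact support in $(0,\infty)$, let
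\[
S_N(t):=N^{-1/2}\sum_n\omega(n/N)n^{-it}.
\]
If $T^\ve\le|t|\le T_0$ and $N,T_0\le T^{O(1)}$, we have the usual reflection
inequality
\begin{equation}\label{refl}
S_N(t)\ll\int_{|u|\le T^\ve}
\Big|\sum_{m\le T^\ve T_0/N}m^{-1/2+i(t+u)}\Big|\dd u+T^{-100}.
\end{equation}
To see this, write $S_N(t)$ as a Mellin integral of $\zeta(w+it)$, move the
contour far to the left and apply the functional equation. The terms with
$m>T^\ve T_0/N$ are negligible, and for the others one returns to $\Re w=1/2$.
The same Mellin integral and Heath-Brown's bound \cite{HB12}
$\int_0^T|\zeta(\frac12+it)|^{12}\dd t\lessapprox T^2$ show that
\begin{equation}\label{12}
\sum_t|S_N(t)|^{12}\lessapprox T^2
\end{equation}
for well-spaced points $t\asymp T$.

\begin{lem}\label{LV}
Let $N\le T$ and $|b_n|\lessapprox1$, and fix $\sigma\le1$. Suppose that
$|\sum_{N\le n\le2N}b_nn^{it}|\ge N^\sigma$ at $R$ well-spaced points of
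$[0,T]$. Then
\begin{itemize}
\item[(a)] $R\lessapprox N^{2-2\sigma}+N^{18/5-4\sigma}+TN^{12/5-4\sigma}$;
\item[(b)] $R\lessapprox N^{2-2\sigma}+T^{1/2}N^{3-4\sigma}
+T^{(30\sigma-21)/5}N^{(46-60\sigma)/5}$, if $N\ge T^{5/6}$ and $\sigma\ge7/10$;
\item[(c)] $R\lessapprox N^{2-2\sigma}+TN^{(18-28\sigma)/5}+TN^{29-39\sigma}$,
if $N\ge T^{1/2}$ and $\sigma>3/4$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) are Theorem 1.1 and Proposition 12.1 of Guth and Maynard
\cite{GM}. Part (c) is a familiar variant of Jutila's estimate \cite{Jut};
compare \cite[Chapter 11]{Iv}. We deduce it from a theorem of Heath-Brown
\cite{HB}, quoted as \cite[Theorem 1.6]{GM}. This states that, for $R_0$
well-spaced points in an interval of length $T_0$, and $|a_m|\lessapprox1$,
\[
\sum_{t,t'}\Big|\sum_{M\le m\le2M}a_mm^{-1/2+i(t-t')}\Big|^2
\lessapprox R_0^2+R_0M+R_0^{5/4}T_0^{1/2}.
\]
Take $R_0$ of our points which are $T^\ve$-separated and lie in an interval of
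length $T_0$. Let $\omega\ge0$ be at least $1$ on $[1,2]$. We apply the
Hal\'asz--Montgomery inequality, then \eqref{refl}, and then H\"older's
inequality with exponent $10$. Up to factors $T^{O(\ve)}$, this gives
\begin{align*}
R_0^2N^{2\sigma}&\ll R_0N^2+N^{3/2}\sum_{t\ne t'}|S_N(t-t')|\\
&\ll R_0N^2+N^{3/2}R_0^{9/5}
\big(R_0^2+R_0(T_0/N)^5+R_0^{5/4}T_0^{1/2}\big)^{1/10}.
\end{align*}
The term $R_0^2$ may be dropped, since $\sigma>3/4$. Hence
\[
R_0\ll T^{O(\ve)}\big(N^{2-2\sigma}+T_0^5N^{10-20\sigma}
+T_0^{2/3}N^{20-80\sigma/3}\big).
\]
The first term dominates if $T_0=\min\{N^{(18\sigma-8)/5},N^{37\sigma-27}\}$.
Summing over $O(1+T/T_0)$ intervals, we obtain (c).
\end{proof}

The next lemma puts these estimates in the form that we need.

\begin{lem}\label{LP}
Let $T\to\infty$ along a sequence, and let $1\le N\ll T$ satisfy
$\min\{N,T/N\}=T^{\al+o(1)}$. Suppose that $|S_N(t)|\ge T^{\be+o(1)}$ at
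$T^{1-\ka+o(1)}$ well-spaced points $t\asymp T$, where $0\le\ka\le1$. Then
\begin{equation}\label{small}
\be\le\ka/4,\qquad\be\le3\ka\al/4.
\end{equation}
If $\ka\ge4/15$, there are $\phi_0,\dots,\phi_3\ge0$, depending only on $\ka$,
such that
\begin{equation}\label{phi}
\be\le j\al/10+\phi_j\quad(0\le j\le3),\qquad
\phi_0+3\phi_1+2\phi_2+\phi_3\le\ka-1/10.
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=\ka-1/2$. By \eqref{12} we have
\begin{equation}\label{b12}
\be\le1/8+\eta/12.
\end{equation}
If $N>T^{1/2}$ we apply \eqref{refl} and divide the sum dyadically. The bounds
to be proved increase with $\al$. So we may assume that a polynomial
$A(t)=\sum_{m\asymp M}a_mm^{-1/2+it}$, with $a_m\ll1$ and $M=T^{\al+o(1)}$, has
modulus at least $T^{\be+o(1)}$ at $T^{1-\ka+o(1)}$ well-spaced points
$t\asymp T$. Trivially $\be\le\al/2$, so we may take $0<\al\le1/2$.

Choose $k\ge2$ with $1/(k+1)<\al\le1/k$. The mean value theorem for $A^k$ and
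$A^{k+1}$ gives
\begin{equation}\label{MV}
\be\le\frac\ka{2k},\qquad\be\le\frac\al2-\frac{1-\ka}{2(k+1)}.
\end{equation}
Since $1/k\le3/(2k+2)$, the first inequality implies \eqref{small}. The average
of the two with weights $1-j/5$ and $j/5$ is
\begin{equation}\label{MVj}
\be-\frac{j\al}{10}\le\frac{(5-j)\ka}{10k}-\frac{j(1-\ka)}{10(k+1)}
\le\frac{\max\{0,(15-j)\ka-2j\}}{60}.
\end{equation}
For $4/15\le\ka\le1/3$ we take $\phi_j$ to be the right-hand side. The sum in
\eqref{phi} is then $19\ka/20-1/10+\max\{0,13\ka-4\}/30\le\ka-1/10$.

For $\ka\ge1/3$ we take
\[
(\phi_0,\dots,\phi_3)=
\begin{cases}
\big(\frac18+\frac\eta4,\ \frac3{40}+\frac{11\eta}{60},\
\frac1{40}+\frac\eta{10},\ 0\big),&-\frac16\le\eta\le0,\\[3pt]
\big(\frac18+\frac\eta{12},\ \frac3{40}+\frac\eta8,\
\frac1{40}+\frac{3\eta}{20},\ \frac\eta5\big),&0\le\eta\le\frac12.
\end{cases}
\]
The sum in \eqref{phi} is $2/5+\eta$ or $2/5+23\eta/24$ respectively, as
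required. The bounds for $j=0,3$ follow from \eqref{b12} and \eqref{MVj}. For
$j=1,2$ we apply Lemma \ref{LV} to a dyadic part of $A^2$, with
$\sigma=1/2+\be/\al$, enlarging $T$ by a factor $T^{o(1)}$ if necessary.

\emph{Case 1: $\be\le\al/2-1/8+\eta/4$.} If $\eta\le0$, both bounds follow from
$\al\le1/2$. If $\eta\ge0$, we average this inequality with \eqref{b12}, giving
it weight $1/5$ or $2/5$. We obtain
\[
\be\le\frac\al{10}+\frac3{40}+\frac{7\eta}{60},\qquad
\be\le\frac\al5+\frac1{40}+\frac{3\eta}{20},
\]
which suffices. Outside Case 1 we have $1-\ka>2\al-4\be$, so the term
$N^{2-2\sigma}$ can be omitted from Lemma \ref{LV} in the remaining cases.

\emph{Case 2: $\al>5/12$.} Part (b) gives
\[
\be\le\max\Big\{\frac\al5,\ \frac\al4+\frac\eta8,\
\frac{\al(32\al-17/2)}{30(4\al-1)}+\frac{\al\eta}{6(4\al-1)}\Big\}.
\]
In the last entry the first term is at most $\al/4$, and the coefficient of
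$\eta$ lies in $[1/12,1/8]$. If $\eta\ge0$, then $\be\le\al/4+\eta/8$, and both
bounds follow from $\al\le1/2$. If $\eta\le0$, then $\be\le\al/4+\eta/12$. We
average this with $\be\le1/8+\eta/4$, giving it weight $2/5$ or $4/5$, and obtain
\[
\be\le\frac\al{10}+\frac3{40}+\frac{11\eta}{60},\qquad
\be\le\frac\al5+\frac1{40}+\frac{7\eta}{60}.
\]
This suffices.

\emph{Case 3: $\al\le5/12$.} Part (a) gives
\begin{equation}\label{bGM}
\be\le\al/10+\ka/8,
\end{equation}
and $\ka/8\le\phi_1$. It remains to treat $j=2$. If $\al\le1/3$, then $k\ge3$,
and the middle expression in \eqref{MVj} is at most
$(3\ka-1)/20\le\phi_2$. So let $\al>1/3$. Then \eqref{MV} gives
\begin{equation}\label{b3}
\be\le\al/2-(1-\ka)/6.
\end{equation}
We show that $\be-\al/5\le\ka/10-1/40$, which is at most $\phi_2$. The average
of \eqref{bGM} and \eqref{b3} with weights $3/4$ and $1/4$ is
$\be-\al/5\le(13\ka-4)/96$. This suffices if $\ka\le8/17$. Suppose that
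$\ka\ge8/17$. By part (c), we have
\[
\be\le\frac{5\ka+8\al}{56}\qquad\text{or}\qquad\be\le\frac{\ka+19\al}{78},
\]
the second inequality being automatic if $\be\le\al/4$. We average the first
with \eqref{b3}, with weights $21/25$ and $4/25$, and the second with
\eqref{bGM}, with weights $39/56$ and $17/56$. This gives
\[
\be-\frac\al5\le\max\Big\{\frac{61\ka-16}{600},\frac{3\ka}{64}\Big\}
\le\frac\ka{10}-\frac1{40},
\]
and completes the proof.
\end{proof}

\section{A divisor problem}\label{div}

Write $\LL(s)=\sum_nd(n)n^{-s}$ and $D(x)=\sum_{n\le x}d(n)$. Note that
$d(n)\ge0$. The aim of this section is the following estimate.

\begin{pro}\label{pD}
There is a polynomial $P_1$ such that
$D(x)=xP_1(\log x)+O(x^{9/10+\ve})$ for all $x>0$ and all small $\ve>0$.
\end{pro}

The main step is a bound for an oscillatory integral.

\begin{lem}\label{osc}
Let $\varpi,\omega_1,\dots,\omega_7$ be fixed smooth functions supported in
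$[1/2,2]$. Let $1\le N_i\ll T$, and form $S_{N_i}$ with the weight $\omega_i$.
Put
\[
\Lambda:=\prod_iN_i^{5-\la_i}=N_1^3N_2^2N_3^2N_4N_5/N_7.
\]
Then, uniformly for $x>0$,
\[
I:=\frac1T\int\varpi(t/T)x^{it}\prod_{i=1}^7S_{N_i}(\la_it)\dd t
\ll T^\ve\Lambda^{1/10}.
\]
\end{lem}

\begin{proof}
\emph{Suppose first that $\Lambda\ge1$}, and that the bound fails along a
sequence $T\to\infty$. In each unit interval choose a point at which the product
is largest, and sort these points by the sizes of
$\max\{1,|S_{N_i}(\la_it)|\}$. After passing to a subsequence we may assume that
$\Lambda=T^{L+o(1)}$ and $\min\{N_i,T/N_i\}=T^{\al_i+o(1)}$, and that these
sizes are $T^{\be_i+o(1)}$ at $T^{1-\ka+o(1)}$ well-spaced points, where
\begin{equation}\label{contra}
\be_1+\dots+\be_7>\ka+L/10.
\end{equation}
Here $L\ge0$ and
\[
3\al_1+2\al_2+2\al_3+\al_4+\al_5+\al_7\le L+1.
\]
The conclusions of Lemma \ref{LP} hold for each $(\al_i,\be_i)$, trivially so if
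$\be_i=0$. If $\ka\ge4/15$, we apply \eqref{phi} with $j=|5-\la_i|$ and add.
This contradicts \eqref{contra}. If $\ka\le4/15$, then \eqref{small} gives
$\be_i\le3\ka\al_i/4$ for $i\le3$, and $\be_i\le\ka/8+3\ka\al_i/8$ for
$i=4,5,7$, and $\be_6\le\ka/4$. Hence $\sum_i\be_i\le\ka+3\ka L/8$, which again
contradicts \eqref{contra}.

\emph{Now suppose that $\Lambda\le1$.} Put $M=T/N_7$ and $C=N_4N_5$, so that
$MC\le T$. By Poisson summation and repeated integration by parts,
\[
S_{N_7}(6t)=N_7^{-1/2}\sum_{h\asymp M}
\int\omega_7(\nu/N_7)\nu^{-6it}e(h\nu)\dd\nu+O(T^{-100}).
\]
We open the other six sums, with variables $n_1,\dots,n_6$, and put
\[
z=(x/n_1^2n_2^3n_3^3n_4^4n_5^4n_6^5)^{1/6}.
\]
Let $\widehat\varpi(\xi)=\int\varpi(u)e(-u\xi)\dd u$. Integrating over $t$ and
substituting $\nu=ze^{u/T}$, we are left with
\[
\frac zTe(hz)\int\omega_7\Big(\frac{ze^{u/T}}{N_7}\Big)
\widehat\varpi\Big(\frac{3u}\pi\Big)e\big(hz(e^{u/T}-1)\big)e^{u/T}\dd u.
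\]
This is negligible unless $z\asymp N_7$. In that case it equals
$M^{-1}e(hz)g_h(z/N_7)$ with $g_h,g_h'\ll1$, since $hN_7\asymp T$ and
$\widehat\varpi$ decays rapidly. Partial summation over $n_6$ gives
\[
I\ll\frac1{M(N_1\cdots N_7)^{1/2}}\sum_{n_1,n_2,n_3}\ \sum_{h,n_4,n_5}
\mathcal S_{N_6}(\xi)+T^{-10}.
\]
Here $\xi=\xi_0h(n_4n_5)^{-2/3}\asymp T$, and $\xi_0$ is independent of
$h,n_4,n_5$.

Fix $n_1,n_2,n_3$, and let $r(j)$ be the number of $(h,n_4,n_5)$ with
$j\le\xi<j+1$. By \eqref{FI} and the divisor bound,
\[
\sum_jr(j)^{4/3}\le\sum_jr(j)^2\ll T^\ve(MC+M^2C^2/T)\ll T^\ve MC.
\]
By H\"older's inequality and Lemma \ref{fourth}, the inner sum is
$O(T^\ve(MC)^{3/4}T^{1/4}N_6^{1/2})$. Therefore
\[
I\ll T^\ve(N_1N_2N_3)^{1/2}(C/N_7)^{1/4}\le T^\ve\Lambda^{1/4}
\le T^\ve\Lambda^{1/10}.\qedhere
\]
\end{proof}

For $T\ge1$ let $w_T$ be the continuous function which is $1$ on $[0,1]$, linear
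on $[1,1+1/T]$, and $0$ beyond. Its Mellin transform is
\begin{equation}\label{wT}
\widetilde w_T(s)=\frac Ts\int_1^{1+1/T}u^s\dd u
\ll\min\{|s|^{-1},T|s|^{-2}\}\qquad(1/2\le\sigma\le2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pD}]
Let $xP_1(\log x)$ be the residue of $\LL(s)x^s/s$ at $s=1$. The result is
trivial for $x\le2$. Since $d(n)\ge0$, it is enough to prove it for
$\sum_nd(n)w_X(n/x)$ with $X\asymp x$. Weyl's bound and convexity give
$\LL(9/10+it)\ll(1+|t|)^{14/15+\ve}$. So we may move the line of integration to
obtain
\[
\sum_nd(n)w_X(n/x)=xP_1(\log x)+O(x^\ve)
+\frac1{2\pi i}\int_{(9/10)}\LL(s)\widetilde w_X(s)x^s\dd s.
\]
The ranges $t\ll1$ and $|t|\gg x^{16}$ contribute $O(x^{9/10})$. We divide the
remaining range smoothly into dyadic pieces. By the formula in \eqref{wT}, it
suffices to show that
\begin{equation}\label{goal}
\frac1T\int\varpi(t/T)\LL(9/10+it)x^{it}\dd t\ll T^\ve
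\end{equation}
uniformly for $x>0$. For $t\asymp T$, the factor $\zeta(1-\la_i/10+i\la_it)$ is
a sum of $O(\log T)$ terms $N_i^{(\la_i-5)/10}S_{N_i}(\la_it)$ with
$1\le N_i\ll T$, up to an error $O(T^{-100})$. Indeed, a smooth truncation of
the Dirichlet series at $T^2$ has this accuracy, and by Poisson summation the
smooth dyadic pieces with $N_i/T$ large are negligible. Thus \eqref{goal}
follows from Lemma \ref{osc}.
\end{proof}

\section{The real-valued function $F$}\label{real}

Our treatment of the rational points depends on the substitution
\begin{equation}\label{sub}
x=\tau^2+4u,\qquad y=\tau^3+6\tau u+z,
\end{equation}
under which
\begin{equation}\label{disc}
y^2-x^3=2\tau^3z-12\tau^2u^2+12\tau uz+z^2-64u^3.
\end{equation}
Let $R\ge1/2$ and $T\ge1$. With $x,y$ as in \eqref{sub}, put
$\vr=\max\{x,R^{1/3}\}$ and
\begin{align*}
F(\tau,u,z)&:=w_T\big(H_\infty(x,y)/R\big)
\max\big\{0,1-\tfrac12|\tau-y/\vr|\big\},\\
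F_b(\tau,u)&:=\int F(\tau,u,z)e(-bz)\dd z.
\end{align*}

\begin{lem}\label{arch}
Let $b\ne0$. Then $F_b$ is supported in a square $\tau,u\ll R^{1/3}$. It is
$O(T/b^2)$, and it has Lipschitz constant $O(T/|b|)$.
\end{lem}

\begin{proof}
On the support of $F$ we have $H_\infty\le2R$. Hence
\[
1\ll\vr\ll R^{2/3},\qquad x\ll\vr,\qquad y\ll\vr^{3/2},\qquad\tau\ll\vr^{1/2}.
\]
We claim that also $u\ll R^{1/3}$ and $z\ll R/\vr$. If $\vr=R^{1/3}$ this is
clear from \eqref{sub}. If $\vr=x$, write $t=y/x$, $\tau=t+\delta$ and
$x=t^2+\nu$. Then $|\delta|\le2$ and $\nu=(x^3-y^2)/x^2\ll R/\vr^2$. The claim
follows from
\[
4u=\nu-2t\delta-\delta^2,\qquad2z=3t\delta^2+\delta^3-(t+3\delta)\nu.
\]

We now take gradients with respect to $(\tau,u,z)$. On the support of $F$,
\eqref{sub} and \eqref{disc} give
\[
\nabla x\ll\vr^{1/2},\qquad\nabla y\ll\vr,\qquad\nabla(y/\vr)\ll1,\qquad
\nabla(y^2-x^3)\ll R.
\]
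So $F$ has Lipschitz constant $O(T)$. As a function of $z$ it is compactly
supported and piecewise polynomial, with $O(1)$ pieces of degree at most $3$.
The total variation of such a function is bounded by a constant times its
supremum. Thus $\partial F/\partial z$ has variation $O(T)$ in $z$, and
$F(\tau,u,z)-F(\tau',u',z)$ has variation $O(T|\tau-\tau'|+T|u-u'|)$.
Integration by parts completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}: summations}\label{sums}

We replace the sum over $y\in\Q$ by an integral over $\A$, and then do the same
for $x$. Define
\begin{gather*}
N_T(B):=\sum_{x,y\in\Q}w_T\Big(\frac{H(x,y)}B\Big),\qquad
M_T(B):=\sum_{x\in\Q}\int_\A w_T\Big(\frac{H(x,y)}B\Big)\dd y,\\
V_T(B):=\iint_{\A^2}w_T\Big(\frac{H(x,y)}B\Big)\dd x\dd y.
\end{gather*}
All three vanish for $B\le1/2$.

\subsection{Summation over $y$}

\begin{pro}\label{pA}
For $T\ge1$ and $B\ge1/2$ we have $N_T(B)=M_T(B)+O(TB^{2/3+\ve})$.
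\end{pro}

\begin{proof}
We sort the points by $n=\prod_pH_p\le2B$, and put $R=B/n$. Since
$\Omega_{p,1}=\Omega_{p,0}$, only squarefull $n$ occur. The characteristic
function of $\prod_pH_p=n$ is a signed sum of $O(n^\ve)$ characteristic
functions of products of cells. In each product the cell at $p$ has level
$k=v_p(n)$ or $k=v_p(n)-1$, and it is $\Z_p^2$ if $p\nmid n$. It is enough to
show that each product contributes
\begin{equation}\label{each}
\ll TR^{2/3}n^{2/3+\ve}/\rad(n)
\end{equation}
to $N_T(B)-M_T(B)$.

Fix a product, and use the notation of Lemma \ref{cells}, in which $k$ and $m$
now depend on $p$. Put
\[
q=\prod_pq_p,\qquad\ell=\prod_{\text{curved}}p^m,\qquad
\Pi=\ell^2\prod_{\text{flat}}p^{\fl{k/3}}\le n^{2/3}.
\]
Consider the pairs $(x,\mathbf t)$ such that $x\in\Q$ lies in $A_p$ for all
$p\nmid\ell$, and $\mathbf t=(t_p)_{p\mid\ell}$ satisfies $t_p^2=x$ and
$|t_p|_p=p^m$. For each such pair, $y$ runs over a coset of $q^{-1}\Z$. We apply
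Poisson summation to this coset. The zero frequency gives the contribution to
$M_T(B)$. The others contribute at most $q\sum_{h\ne0}|\Sigma(qh)|$, where
\[
\Sigma(b)=\sum_{(x,\mathbf t)}\prod_{p\mid\ell}\psi_p(bt_p^3)
\int_\R w_T\big(H_\infty(x,y)/R\big)e(-by)\dd y.
\]

\emph{The third variable.} Let $b=qh\ne0$, and set $t_p=0$ for $p\nmid\ell$. The
numbers $\tau\in\Q$ which lie in $t_p+2\Z_p$ for all $p$ form a coset of $2\Z$.
The sum of $\max\{0,1-\frac12|\tau-y/\vr|\}$ over this coset is $1$, and we
insert it in the integral. We then make the substitution \eqref{sub}.

For $p\mid\ell$ write $t_p=\tau+2\delta$ with $\delta\in\Z_p$. Then
$u=\tau\delta+\delta^2$, and $\delta\mapsto\delta+\delta^2/\tau$ is a bijection
of $\Z_p$. So the triples $(x,\mathbf t,\tau)$ correspond bijectively to the
pairs $(\tau,u)\in\Q^2$ with
\begin{equation}\label{cond}
|\tau|_p=p^m,\ |u|_p\le p^m\quad(p\mid\ell),\qquad
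\tau\in2\Z_p,\ 4u\in A_p\quad(p\nmid\ell).
\end{equation}
For $p\mid\ell$ we have the identity
\[
t_p^3=\tau^3+6\tau u+6u^2/\tau-4\delta^3-6\delta^4/\tau,
\]
in which the last two terms lie in $\Z_p$. For $p\nmid\ell$ we have
$b(\tau^3+6\tau u)\in\Z_p$, since $bA_p\subset\Z_p$. Hence
\[
\prod_{p\mid\ell}\psi_p(bt_p^3)
=e\big(b(\tau^3+6\tau u)\big)\prod_{p\mid\ell}\psi_p(6bu^2/\tau).
\]
Let $\Theta(\tau,u)$ be the last product if \eqref{cond} holds, and $0$
otherwise. We conclude that
\[
\Sigma(b)=\sum_{\tau,u\in\Q}\Theta(\tau,u)F_b(\tau,u).
\]

The gain from the substitution is that $\Theta$ has period $2$ in both
variables. With $Q=4n$, we may regard it as a function on the finite group
$\Gamma=(Q^{-1}\Z/2\Z)^2$. Then $\Sigma(b)=\sum_\Gamma\Theta\Phi$, where $\Phi$
is the sum of the translates of $F_b$ by $(2\Z)^2$. By Lemma \ref{arch}, $\Phi$
is $O(TR^{2/3}/b^2)$ and has Lipschitz constant $O(TR^{2/3}/|b|)$. The support
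of $\Theta$ has $O(\Pi)$ elements, so that
\begin{equation}\label{triv}
\Sigma(b)\ll TR^{2/3}\Pi/b^2.
\end{equation}

\emph{Gauss sums.} For $\mathbf a\in\Z^2$ put
\[
\widehat\Theta(\mathbf a)=\sum_\Gamma\Theta(\tau,u)e\big((a_1\tau+a_2u)/2\big).
\]
This is a product of local sums. If $p\mid\ell$ and $p\ge5$, the local sum is
\[
\sum_{\substack{r\bmod p^m\\p\nmid r}}\ \sum_{v\bmod p^m}
e\Big(\frac{6bv^2\bar r+a_1'r+a_2'v}{p^m}\Big),
\]
where $2a_i'\equiv a_i\pmod{p^m}$. Suppose that $p\nmid b$. The sum over $v$ has
modulus $p^{m/2}$. If $m=1$, its evaluation leaves a sum over $r$ of the
Legendre symbol against an additive character, which has modulus at most
$p^{1/2}$. So the local sum is at most $p^{2m-1}$ for every $m\ge1$. If instead
$p\mid b$, the shift $v\mapsto v+p^{m-1}$ shows that the local sum vanishes
unless $p\mid a_2$.

Among the primes $p\ge5$ dividing $\ell$, let $g$ be the product of those which
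divide $b$, and $l$ the product of the others. Estimating the local sums at
$p\nmid l$ trivially, we see that $\widehat\Theta(\mathbf a)\ll\Pi/l$, and that
$\widehat\Theta(\mathbf a)=0$ unless $g\mid a_2$.

On $\Gamma$ write $\Phi=\sum c(\mathbf a)e((a_1\tau+a_2u)/2)$, with
$-Q<a_1,a_2\le Q$. Parseval's identity, applied to $\Phi$ and to its differences
with step $1/Q$, gives
\[
\sum_{\mathbf a}(b^2+|\mathbf a|^2)|c(\mathbf a)|^2\ll T^2R^{4/3}/b^2.
\]
Since $|b|\ge g$, we also have
\[
\sum_{\mathbf a:\ g\mid a_2}\frac1{b^2+|\mathbf a|^2}
\ll\sum_{\substack{|a_2|\le Q\\g\mid a_2}}\frac1{|b|+|a_2|}\ll\frac{\log Q}g.
\]
Cauchy's inequality now yields
\begin{equation}\label{nontriv}
\Sigma(b)=\sum_{\mathbf a}c(\mathbf a)\widehat\Theta(\mathbf a)
\ll\frac{TR^{2/3}\Pi n^\ve}{|b|\,lg^{1/2}}.
\end{equation}

\emph{The sum over $h$.} By \eqref{triv}, the terms with $|h|>n$ contribute
$O(TR^{2/3}\Pi/n)$, which is acceptable for \eqref{each}. Write
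$lg=\ell_0\ell_1$, where $\ell_0$ is the product of the primes with $k=3m$. Then
$\ell_1\mid q$, and so $lg^{1/2}\ge\ell_0\ell_1^{1/2}/\gcd(h,\ell_0)$. By
\eqref{nontriv}, the terms with $|h|\le n$ contribute
\[
\ll TR^{2/3}n^\ve\,\Pi/(\ell_0\ell_1^{1/2}).
\]
Let $p\ge5$ divide $n$. The exponent of $p$ in $\Pi/(\ell_0\ell_1^{1/2})$ is
$\fl{k/3}$ for a flat cell. For a curved cell it is $2m-1$ if $k=3m$, and
$2m-1/2$ if $k\ge3m+1$. Since $v_p(n)\ge\max\{k,2\}$, it is at most
$2v_p(n)/3-1$ in every case. For $p=2,3$ it is at most $2v_p(n)/3$. This proves
\eqref{each}.
\end{proof}

\subsection{Summation over $x$}

For $\sigma>1$ put $Z_1(s):=\sum_{x\in\Q}\int_\A H(x,y)^{-s}\dd y$.

\begin{pro}\label{pB}
We have $Z_1(s)=Z_0(s)+\zeta(2s-1)G(s)$, where $G$ is holomorphic for
$\sigma>3/4$, and $G(s)\ll|s|^{1/2+\ve}$ for $3/4+\ve\le\sigma\le2$.
\end{pro}

\begin{proof}
Let $J(x)=\int_\R H_\infty(x,y)^{-s}\dd y$. For $|x|\ge2$ we substitute
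$y=|x|^{3/2}z$, so that
\[
H_\infty=\max\{|x|^{3/2}|z|,\ |x|^3|z^2\mp1|\}.
\]
For fixed $z$ the logarithmic derivative of this in $x$ is $O(1/|x|)$. Since
$H_\infty\ge1$, it follows that for $3/4\le\sigma\le2$ we have
\[
J(x)\ll(1+|x|)^{-3/4},\qquad J'(x)\ll|s|(1+|x|)^{-7/4},
\]
these bounds being clear for $|x|\le2$. Similarly $J(x)\ll(1+|x|)^{-6/5}$ if
$\sigma\ge9/10$.

Use a smooth partition of unity to write $J=\sum_XJ_X$, where $X$ runs over the
powers of $2$ and $J_X$ is supported on $1+|x|\asymp X$. For $a\in\Z$ put
$j_{a,X}(s)=\int J_X(x)e(-ax/2)\dd x$. The function $\sum_{r\in2\Z}J_X(x+r)$ is
$O(X^{1/4})$, and its derivative is $O(|s|X^{-3/4})$. By Parseval's identity and
H\"older's inequality,
\[
\sum_{a\ne0}|a|^{1+2\ve}|j_{a,X}(s)|^2\ll|s|^{1+2\ve}X^{-1/2}.
\]
So for $a\ne0$ the function $j_a=\sum_Xj_{a,X}$ is holomorphic for $\sigma>3/4$,
and
\begin{equation}\label{ja}
\sum_{a\ne0}|a|^{1+2\ve}|j_a(s)|^2\ll|s|^{1+2\ve}.
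\end{equation}

Let $\sigma>1$. By Lemma \ref{cells}, $\prod_p\int H_p(x,y)^{-s}\dd y$ depends
only on the class of $x$ in $\Q/2\Z$, and it is absolutely summable over these
classes. Also $\sum_{r\in2\Z}J(x+r)=\frac12\sum_aj_a(s)e(ax/2)$, with
$j_0=Z_\infty$. Hence
\[
Z_1(s)=Z_0(s)+\sum_{a\ne0}j_a(s)\prod_pI_p(a,s),
\]
where
\[
I_p(a,s)=(1-p^{-s})\sum_{k\ge0}p^{-ks}
\iint_{\Omega_{p,k}}\psi_p(ax/2)\dd x\dd y.
\]
Let $\nu=v_p(a)$. By the invariance in Lemma \ref{cells}, only $k\le3\nu+2$
contribute if $p$ is odd, and only $k\le3\nu+5$ if $p=2$. Let $\sigma\ge3/4$.
For $p\nmid2a$ we have $I_p=(1-p^{-s})(1+p^{-s}+p^{1-2s})$, so that
\[
(1-p^{1-2s})I_p=1+O(p^{2-4\sigma}+p^{-5/4}).
\]
For $p\mid2a$ we claim that $I_p\ll(\nu+1)p^{(\nu-1)/2}$. If $\nu\ge2$ or $p=2$,
this follows from \eqref{vol}, since the term of index $k$ is
$O(p^{\fl{5k/6}-3k/4})$. If $\nu=1$ and $p$ is odd, the boxes with $k\le5$
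contribute $O(1)$. The integral over $C_{k,1}$ is
$p^{k-2}\sum_{r=1}^{p-1}e(a'r^2/p)\ll p^{k-3/2}$, for some $a'$ coprime to $p$,
so these cells also contribute $O(1)$.

Thus $G_a(s)=\prod_p(1-p^{1-2s})I_p(a,s)$ is holomorphic for $\sigma>3/4$. It
satisfies $|G_a(s)|^2\ll|a|^{1+\ve}/\rad(|a|)$ for $\sigma\ge3/4+\ve$. By
\eqref{ja} and Cauchy's inequality, the series $G=\sum_{a\ne0}j_aG_a$ converges
locally uniformly and has the stated bound.
\end{proof}

\section{Proof of Theorem \ref{t1}: conclusion}\label{end}

Let $V(B)=\vol\{(x,y)\in\A^2:H(x,y)\le B\}$, and write
$K(s)=\sum_mk(m)m^{-s}$. By Lemma \ref{factor},
\[
V(B)=\iint_{\R^2}\sum_mk(m)D\Big(\frac B{mH_\infty(x,y)}\Big)\dd x\dd y.
\]
Both $\sum_m|k(m)|m^{-9/10-\ve}$ and $Z_\infty(9/10)$ converge. So Proposition
\ref{pD} provides a polynomial $P_0$ such that
\begin{equation}\label{D0}
\Delta_0(B):=V(B)-BP_0(\log B)\ll B^{9/10+\ve}.
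\end{equation}

Next, Proposition \ref{pB} and Mellin inversion give
\[
M_T(B)-V_T(B)=\frac1{2\pi i}\int_{(2)}\zeta(2s-1)G(s)\widetilde w_T(s)B^s\dd s.
\]
We move the contour to $\sigma=3/4+\ve$, where $\zeta(2s-1)$ has bounded mean
square. The residue at $s=1$ is $cB(1+1/2T)$, with $c=G(1)/2$. By \eqref{wT} and
Proposition \ref{pA},
\[
N_T(B)=V_T(B)+cB+O\big(B/T+T^{1/2+\ve}B^{3/4+\ve}+TB^{2/3+\ve}\big).
\]
Take $T=B^{1/6}$, so that the error is $O(B^{5/6+\ve})$, and put
$B'=B+B^{5/6}$. Then
\[
\NU(B)\le N_T(B)\le\NU(B'),\qquad V(B)\le V_T(B)\le V(B').
\]
It follows from \eqref{D0} that $P=P_0+c$, and hence that
\begin{equation}\label{sandwich}
\Delta(B)\le\Delta_0(B')+O(B^{5/6+\ve}),\qquad
\Delta_0(B)\le\Delta(B')+O(B^{5/6+\ve}).
\end{equation}
Theorem \ref{t1} follows from \eqref{D0} and \eqref{sandwich}.

\section{Proof of Theorem \ref{t2}}\label{nb}

For $\sigma>1$ we have
\[
\widetilde w_1(s)\big(\ZU(s)-Z_1(s)\big)
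=\int_{1/2}^\infty\big(N_1(B)-M_1(B)\big)B^{-s-1}\dd B.
\]
By Proposition \ref{pA} the integral is holomorphic for $\sigma>2/3$, and
$\widetilde w_1(s)=(2^{s+1}-1)/(s(s+1))$ does not vanish there. Together with
Proposition \ref{pB}, this proves the first assertion. By \eqref{Z0} and Lemma
\ref{factor}, it remains to show that $\mathcal F(s)=\prod_pW(p,p^{-s})$ is
meromorphic for $\sigma>4/5$, with natural boundary $\sigma=4/5$. We follow the
method of Estermann \cite{Est} and Dahlquist \cite{Dah}; see also \cite{BSP}.

As a formal power series,
\[
W(Y,X)=\prod_{b\ge1}\ \prod_{0\le a\le4b/5}(1-Y^aX^b)^{-c(a,b)}
\]
with $c(a,b)\in\Z$. For any $M\ge1$ we therefore have
\begin{equation}\label{FM}
\mathcal F(s)=\prod_{b\le M}\prod_{a\le4b/5}\zeta(bs-a)^{c(a,b)}
\prod_p\mathcal F_{p,M}(s),
\end{equation}
where $\mathcal F_{p,M}(s)=1+O(p^{-M(\sigma-4/5)})$, locally uniformly for
$\sigma>4/5$. In this half-plane $\mathcal F_{p,M}(s)$ is holomorphic and has
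the same zeros as $W(p,p^{-s})$. The product over $p$ converges for
$\sigma>4/5+1/M$. This gives the continuation.

Put $\delta=p^{-1/5}$ and $z=p^{4/5-s}$. By \eqref{W}, $W(p,p^{-s})$ is a fixed
polynomial in $\delta$ and $z$, of the form $1+z^5+2\delta z^4+O(\delta^2)$. It
has a root
\[
z(\delta)=e^{\pi i/5}-2\delta/5+O(\delta^2)
\]
which is analytic near $\delta=0$. The function $-\log|z(\delta)|$ vanishes at
$0$ and has positive derivative there. So for large $p$ the function
$W(p,p^{-s})$ has a vertical progression of zeros, with spacing $2\pi/\log p$,
whose real part $\sigma_p$ decreases strictly with $p$ and satisfies
$\sigma_p-4/5\asymp p^{-1/5}/\log p$.

Fix $t_0\in\R$ and let $X$ be large. For each prime $p\in[X,2X]$ choose such a
zero $s_p$ with $|\Im s_p-t_0|\le\pi/\log p$. This gives $\gg X/\log X$ distinct
points. At all of them we may use \eqref{FM} with a single
$M\ll X^{1/5}\log X$. Thus $\mathcal F(s_p)=0$ unless $s_p$ is a zero or pole of
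one of the factors $\zeta(bs-a)$. This requires $4b/5-1\le a\le4b/5$, and each
such factor has $O_{t_0}(b\log2b)$ zeros and poles with $\sigma>4/5$ and
$|t-t_0|\le1$. The number of exceptions is therefore
$O_{t_0}(X^{2/5}(\log X)^3)$. Hence zeros of $\mathcal F$ accumulate at
$4/5+it_0$. Since $\mathcal F$ is not identically zero, it has no meromorphic
continuation to a neighbourhood of this point.

\section{Proof of Theorem \ref{t3}}\label{ms}

Put $\sigma_0=33/38$ and $\delta_0=10^{-3}$. The strip
$|\sigma-\sigma_0|\le\delta_0$ lies inside $13/15<\sigma<7/8$. Write the
functional equation as $\zeta(w)=\chi(w)\zeta(1-w)$. Then
$Z_0=\gamma\mathcal D$, where
\begin{align*}
\gamma(s)&=\chi(4s-3)^2\chi(5s-4)\chi(6s-5),\\
\mathcal D(s)&=Z_\infty(s)K(s)\zeta(2s-1)\zeta(3s-2)^2
\zeta(4-4s)^2\zeta(5-5s)\zeta(6-6s).
\end{align*}
In the strip, each zeta function in $\mathcal D$, including those in \eqref{K},
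is evaluated to the right of the critical line and at a distance $\gg1$ from it.
For $|t|\ge1$ we have
\begin{equation}\label{gam}
|\gamma(s)|\asymp|t|^{17-19\sigma}=|t|^{1/2-19(\sigma-\sigma_0)}.
\end{equation}
This is the source of the exponent $\sigma_0$, as in the general divisor problem
\cite{Iv2}. For a function $g$ on $[1,\infty)$ define
\[
\|g\|_*^2:=\limsup_{X\to\infty}X^{-1-2\sigma_0}\int_1^X|g(B)|^2\dd B.
\]

\subsection{The lower bound}

Suppose that $\|\Delta\|_*=0$. Since $5/6<\sigma_0$, it follows from
\eqref{sandwich} that $\|\Delta_0\|_*=0$. The formula
\[
Z_0(s)/s=\int_0^\infty\Delta_0(B)B^{-s-1}\dd B
\]
holds for $9/10<\sigma<1$ by \eqref{D0}, and it then extends to
$\sigma_0<\sigma<1$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\R\Big|\frac{Z_0(s)}s\Big|^2\dd t
=2\pi\int_0^\infty\frac{\Delta_0(B)^2}{B^{2\sigma+1}}\dd B
=o\Big(\frac1{\sigma-\sigma_0}\Big)
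\end{equation}
as $\sigma$ decreases to $\sigma_0$.

On the other hand, we claim that
$\int_T^{2T}\log|\mathcal D(\sigma+it)|\dd t\ge-O(T)$ for large $T$, uniformly
in the strip. For each zeta function in $\mathcal D$ the corresponding integral
is $O(T)$. The upper bound here comes from the mean square, and the lower bound
from Littlewood's lemma \cite[\S9.15]{Tit}. By Lemma \ref{factor},
$\log|Z_\infty|$ is bounded, and so is the logarithm of the product of all but
finitely many local factors of $K_0$. For each remaining factor the logarithm of
the modulus is periodic in $t$ and bounded above, and it has non-negative mean
by Jensen's formula. This proves the claim.

By the inequality of the arithmetic and geometric means,
$\int_T^{2T}|\mathcal D(\sigma+it)|^2\dd t\gg T$. By \eqref{gam}, the left side
of \eqref{planch} is therefore
\[
\gg\sum_{j\ge j_0}2^{-38j(\sigma-\sigma_0)}\gg\frac1{\sigma-\sigma_0},
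\]
for a fixed $j_0$. This contradiction shows that $\|\Delta\|_*>0$.

\subsection{The asymptotic formula}

Assume the Riemann hypothesis. Let $f$ be holomorphic in the strip, with
$f(s)\ll|s|^\ve$ for all $\ve>0$. Put
\[
\|f\|^2:=\max_\pm\limsup_{T\to\infty}\frac1T\int_{-T}^T
|f(\sigma_0\pm\delta_0+it)|^2\dd t
\]
and
\[
\mathcal Mf(B):=\frac1{2\pi i}\int_{(\sigma_0+\delta_0)}
\gamma(s)f(s)B^s\frac{\dd s}s.
\]
By \eqref{gam} the last integral converges in mean square. We claim that
\begin{equation}\label{cont}
\|\mathcal Mf\|_*\ll\|f\|.
\end{equation}
For $X\le B\le2X$, put $T=X^{1/19}$ and move the part $|t|\le T$ of the contour
to $\sigma=\sigma_0-\delta_0$. The horizontal segments contribute
$O(X^{\sigma_0}T^{-1/2+\ve})$. By Plancherel's theorem and \eqref{gam}, the
squares of the two vertical integrals have integral
\[
\ll X^{1+2\sigma_0\pm2\delta_0}T^{\mp38\delta_0}\big(\|f\|^2+o(1)\big)
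=X^{1+2\sigma_0}\big(\|f\|^2+o(1)\big)
\]
over $[X,2X]$. This proves \eqref{cont}.

On the Riemann hypothesis $\zeta(\al+it)^{\pm1}\ll|t|^\ve$ for $\al\ge1/2+\ve$
and $|t|\ge1$, by \cite[\S14.2]{Tit}. So we may take $f=\mathcal D$. By Lemma
\ref{factor}, the only pole of $Z_0$ with $\sigma\ge\sigma_0$ is $s=1$. Perron's
formula and a shift of contour therefore give $\Delta_0=\mathcal M\mathcal D$
almost everywhere.

Let $\al>1/2$ and $k\ge1$, and subtract from $\zeta(\al+it)^{\pm1}$ the first
$M$ terms of its Dirichlet series. By Carlson's mean value theorem
\cite[\S7.9]{Tit}, the $2k$th power of the modulus of the difference has mean
value at most $\sum_{n>M}\tau_k(n)^2n^{-2\al}$, where $\tau_k$ is the $k$-fold
divisor function. This tends to $0$ as $M\to\infty$. Moreover $K_0$ converges
absolutely and $Z_\infty$ tends to a constant. By H\"older's inequality, for
every $\delta>0$ there is thus a finite sum $f_0(s)=\sum_\nu a_\nu\nu^s$, with
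$\nu>0$ and $a_\nu\in\R$, such that $\|\mathcal D-f_0\|\le\delta$.

We have $\mathcal Mf_0(B)=\sum_\nu a_\nu\,\mathcal M1(\nu B)$. For $t\ge1$,
Stirling's formula shows that $\gamma(s)$ is a constant multiple of
$(\ka_0t)^{17-19s}e^{19it}(1+O(1/t))$, for some $\ka_0>0$. We move the contour
defining $\mathcal M1$ to $\sigma=\sigma_0-\delta_0$, where the error term
contributes $O(B^{\sigma_0-\delta_0})$. Stationary phase at
$|t|=B^{1/19}/\ka_0$ then gives
\[
\mathcal M1(B)=B^{\sigma_0}\big(\ka_1\cos(\ka_2B^{1/19}+\ka_3)+o(1)\big)
\]
for real constants $\ka_1,\ka_2,\ka_3$. By \eqref{cont}, there is a finite sum
of cosines $g$ such that $h(B)=B^{\sigma_0}g(B^{1/19})$ satisfies
$\|\Delta_0-h\|_*\ll\delta$.

Since $1/19<1/6$, we have $h(B')-h(B)=o(B^{\sigma_0})$. Hence \eqref{sandwich}
gives $\|\Delta-h\|_*\ll\delta$. The quantity
$X^{-1-2\sigma_0}\int_1^Xh(B)^2\dd B$ tends to a finite limit, and $\delta$ is
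arbitrary. So $X^{-52/19}\int_1^X\Delta(B)^2\dd B$ also tends to a finite limit.
This limit is positive by the first part, which completes the proof of Theorem
\ref{t3}.

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, note announcing a proof of the Riemann hypothesis,
20 November 2026.

\bibitem{BB} S. Baier and T.D. Browning, Inhomogeneous cubic congruences and
rational points on del Pezzo surfaces. \emph{J. reine angew. Math.}
\textbf{680} (2013), 69--151.

\bibitem{BSP} G. Bhowmik and J.-C. Schlage-Puchta, Natural boundaries of
Dirichlet series. \emph{Funct. Approx. Comment. Math.} \textbf{37} (2007),
17--29.

\bibitem{BBD} R. de la Bret\`eche, T.D. Browning and U. Derenthal, On Manin's
conjecture for a certain singular cubic surface. \emph{Ann. Sci. \'Ecole Norm.
Sup.} \textbf{40} (2007), 1--50.

\bibitem{BS} R. de la Bret\`eche and P. Swinnerton-Dyer, Fonction z\^eta des
hauteurs associ\'ee \`a une certaine surface cubique. \emph{Bull. Soc. Math.
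France} \textbf{135} (2007), 65--92.

\bibitem{CLT} A. Chambert-Loir and Y. Tschinkel, On the distribution of points
of bounded height on equivariant compactifications of vector groups.
\emph{Invent. Math.} \textbf{148} (2002), 421--452.

\bibitem{Dah} G. Dahlquist, On the analytic continuation of Eulerian products.
\emph{Ark. Mat.} \textbf{1} (1952), 533--554.

\bibitem{Der} U. Derenthal, Manin's conjecture for a certain singular cubic
surface. arXiv:math/0504016.

\bibitem{DF} U. Derenthal and C. Frei, On Manin's conjecture for a certain
singular cubic surface over imaginary quadratic fields. arXiv:1311.2809.

\bibitem{Elk} N.D. Elkies, Rational points near curves and small nonzero
$|x^3-y^2|$ via lattice reduction. \emph{Algorithmic number theory (Leiden,
2000)}, Springer, 2000, 33--63.

\bibitem{Est} T. Estermann, On certain functions represented by Dirichlet
series. \emph{Proc. London Math. Soc.} \textbf{27} (1928), 435--448.

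\bibitem{FI} \'E. Fouvry and H. Iwaniec, Exponential sums with monomials.
\emph{J. Number Theory} \textbf{33} (1989), 311--333.

\bibitem{FMT} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded
height on Fano varieties. \emph{Invent. Math.} \textbf{95} (1989), 421--435.

\bibitem{GK} S.W. Graham and G. Kolesnik, \emph{Van der Corput's method of
exponential sums}. Cambridge University Press, 1991.

\bibitem{GM} L. Guth and J. Maynard, New large value estimates for Dirichlet
polynomials. arXiv:2405.20552.

\bibitem{HB12} D.R. Heath-Brown, The twelfth power moment of the Riemann
zeta-function. \emph{Quart. J. Math.} \textbf{29} (1978), 443--462.

\bibitem{HB} D.R. Heath-Brown, A large values estimate for Dirichlet
polynomials. \emph{J. London Math. Soc.} \textbf{20} (1979), 8--18.

\bibitem{Iv} A. Ivi\'c, \emph{The Riemann zeta-function}. Wiley, 1985.

\bibitem{Iv2} A. Ivi\'c, The general divisor problem. \emph{J. Number Theory}
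\textbf{27} (1987), 73--91.

\bibitem{Jut} M. Jutila, Zero-density estimates for $L$-functions. \emph{Acta
Arith.} \textbf{32} (1977), 55--62.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$. Preprint, 30 September 2026.

\bibitem{RS} O. Robert and P. Sargos, Three-dimensional exponential sums with
monomials. \emph{J. reine angew. Math.} \textbf{591} (2006), 1--20.

\bibitem{Tit} E.C. Titchmarsh, \emph{The theory of the Riemann zeta-function}.
2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
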